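\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lval}{\mathcal{L}_{\mathrm{val}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\perf}{^{\mathrm{perf}}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Th}{Th}

\title[AKE principles over arbitrary base fields]{AKE principles for deeply ramified fields over arbitrary base fields}
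\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Ax--Kochen/Ershov principles for the deeply ramified fields considered by Jahnke and van der Schaaf, with no valuation-theoretic hypothesis on the base field. The invariants are the value group and the residue rings that arise from finite Galois extensions of the base, together with their Galois action. The same holds for tame and separably tame fields of any characteristic. We deduce relative quantifier elimination for all of these classes.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Ax and Kochen \cite{AK65} and Ershov \cite{Ers65}, first-order questions about a henselian valued field of residue characteristic $0$ reduce to questions about its residue field and its value group. Such AKE principles are also known for tame fields \cite{Kuh16} and separably tame fields \cite{KP16,Ans25}. They come from an embedding lemma over a common subfield $K$, which has to be (separably) defectless and to have a value group that is pure in that of the field being embedded. To describe definable sets, however, one must allow $K$ to be generated by arbitrary parameters. Whether tame fields eliminate quantifiers in a suitable language is the first open problem in Kuhlmann's survey \cite{Kuh25}.\footnote{A language was proposed in the earlier preprint arXiv:1207.4223, which we do not use.} Anscombe and Boissonneau \cite{AB26}, building on Lisinski \cite{Lis21}, settled the case of a finite residue field, where every relatively algebraically closed subfield is again tame.

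Similar restrictions occur for deeply ramified fields, where Jahnke and Kartas \cite{JK25} replaced the residue field by a residue ring $\O/(t)$. Jahnke and van der Schaaf \cite{JS26} extended this to imperfect fields. Their class $\CC_{p,e}$ consists of the pointed henselian deeply ramified fields $(L,w,t)$ of characteristic $p$ and degree of imperfection $e$ for which $\O_w[1/t]$ is separably tame. For separable extensions $L,L'\in\CC_{p,e}$ of $K$, their main theorem states that
\[
L\equiv_K L'\iff \O_w/(t)\equiv_{\O_v/(t)}\O_{w'}/(t)\ \text{ and }\ wL\equiv_{vK}w'L',
\]
under three hypotheses: $(K,v,t)$ lies in $\CC_{p,e}$ as well, $vK\preceq_\exists wL$, and $L,L'$ have the same relative degree of imperfection over $K$. Since then, Jahnke, Ketelsen and Vermeulen \cite{JKV26} have obtained relative completeness and relative quantifier elimination in mixed characteristic. There the coarsening $\O[1/p]$ has residue characteristic $0$, so none of its subfields has defect.

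Here we remove all three hypotheses. This requires a finer invariant (Examples~\ref{ex:kummer} and~\ref{ex:wild}). For a finite Galois extension $E/K$, put
\[
R_E(L)=\O_{L\otimes_KE}/(t),
\]
where $\O_{L\otimes_KE}$ is the integral closure of $\O_w$. We regard $R_E(L)$ as a ring with an action of $\Gal(E/K)$ and with constants for the integral elements of $E$.

\begin{thm*}[see Theorem~\ref{thm:main}]
Let $(L,w,t),(L',w',t)\in\CC_{p,e}$, and let $(K,v)$ be any common valued subfield containing $t$. If $e>0$, assume that $L/K$ and $L'/K$ are separable. The following are equivalent:
\begin{enumerate}[(i)]
\item $(L,w)\equiv_K(L',w')$;
\item $wL\equiv_{vK}w'L'$, and $R_E(L)\equiv R_E(L')$ for every finite Galois extension $E/K$.
\end{enumerate}
\end{thm*}

Separability can always be arranged by closing $K$ under the $\lambda$-functions, which are definable. So the theorem describes types over arbitrary sets of field elements. There is an existential version (Theorem~\ref{thm:ex}). If the perfect hull of $K$ is defectless for the coarsening and a purity condition holds, then the Galois extensions are not needed (Corollary~\ref{cor:defectless}). This case contains the equivalence from \cite{JS26} displayed above, and it covers every base field of rank $1$. We use it to classify the members of $\CC_{p,e}$ up to elementary equivalence with $t$ named (Corollary~\ref{cor:pointed}). The question on this point in \cite[\S3]{JS26} has a negative answer (Example~\ref{ex:question}).

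The main step is an embedding theorem for tame fields over an arbitrary subfield (Theorem~\ref{thm:emb}). It also gives the following answer to Kuhlmann's problem. Write $\kappa_E(L)$ for the product of the residue fields of $L\otimes_KE$, with its Galois action and constants.

\begin{thm*}[see Theorems~\ref{thm:tame} and~\ref{thm:qe}]
Two tame fields $L,L'$ of any characteristic are elementarily equivalent over a common valued subfield $K$ if and only if $wL\equiv_{vK}w'L'$ and $\kappa_E(L)\equiv\kappa_E(L')$ for every finite Galois extension $E/K$. Tame fields eliminate quantifiers relative to the value group and these residue algebras. With $\lambda$-functions, the same holds for separably tame fields of fixed characteristic and degree of imperfection, and, with $R$ in place of $\kappa$, for $\CC_{p,e}$.
\end{thm*}

Besides Kuhlmann's theorems, the proofs use several ideas from elsewhere. Prescribing a map of Galois groups along with an embedding is modelled on the embedding lemma for PAC fields \cite[Chapter~20]{FJ08}. Lemma~\ref{lem:hensel} is an algebraic variant of Ducros's theorem that tame forms of open polydiscs are trivial \cite{Duc13}; see also \cite[Theorem~6.2]{DL26} and \cite{Edi92}. Moving points from the perfect hull into the field by density follows \cite{KP16}. Lemma~\ref{lem:tilt} is Fontaine's tilting construction, whose use in this subject goes back to \cite{JK25,RSS25}; compare the Witt vector argument of \cite{JKV26}.

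\subsection*{Notation}
Valued fields are structures in $\Lval$, the ring language with a predicate for the valuation ring. Value groups are ordered abelian groups. We write $\O_w$, $\M_w$, $wL$ and $Lw$ for the valuation ring, maximal ideal, value group and residue field of $(L,w)$. A bar denotes residues and induced maps on residue fields. Given $0\ne t\in\M_w$, the coarsening with valuation ring $\O_w[1/t]$ is $w^+$, and $\bar w$ is the valuation that $w$ induces on $Lw^+$.

The algebraic closure, perfect hull, henselization and absolute Galois group of $F$ are $\wt F$, $F\perf$, $F^h$ and $G_F$. Composita are written $F.F'$, and $\wp(x)=x^p-x$. The existential theory of $L$ with parameters from $K$ is $\Th_\exists(L/K)$. Fields of characteristic $0$ have degree of imperfection $0$.

\section{Tame fields, deeply ramified fields and residue algebras}

In this section we collect the tools, reduce the imperfect case to the perfect one, and introduce the invariants.

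\subsection{Tame valued fields}

A henselian field $(L,w)$ is \emph{separably tame} if every finite Galois extension $M/L$ has trivial ramification group. This means that the identity is the only $\sigma\in\Gal(M/L)$ with $\overline{\sigma c/c}=1$ for all $c\in M^\times$. It is \emph{tame} if it is also perfect. Both classes are elementary, and tame fields are defectless with perfect residue field. A field is separably tame if and only if its perfect hull is tame, and it is then dense in its perfect hull unless the valuation is trivial. For all this, see \cite{Kuh16}.

\begin{fact}[Kuhlmann]\label{fact}\leavevmode
\begin{enumerate}[(a)]
\item \cite[Lemma~3.7]{Kuh16} Let $F$ be relatively algebraically closed in a tame field $(L,w)$, with $Lw/Fw$ algebraic. Then $F$ is tame, $Fw=Lw$, and $wL/wF$ is torsion-free.
\item \cite[Theorem~7.1]{Kuh16} Let $(L,w)$ and $(L',w')$ be tame with a common defectless subfield $F$. Assume that $L'$ is $|L|^+$-saturated, $wL/wF$ is torsion-free and $Lw/Fw$ is separable. Then any two embeddings $wL\to w'L'$ over $wF$ and $Lw\to L'w'$ over $Fw$ are induced by an $F$-embedding of valued fields $L\to L'$.
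\item \cite[Theorem~1.1]{Kuh10} Let $(C,v)$ be algebraically closed, and let $y_1,\dots,y_d$ be elements of a valued extension whose residues are algebraically independent over $Cv$. Then $C(y_1,\dots,y_d)^h$ is defectless.
\end{enumerate}
\end{fact}

We need the following well-known consequence.

\begin{lem}\label{lem:mc}
Let $L_0\subseteq L_1$ be tame fields, possibly with additional structure on their residue fields. If the extensions of residue fields and of value groups are elementary, then $L_0\preceq L_1$, including the additional structure.
\end{lem}
\begin{proof}
Take a sufficiently saturated $L_2\succeq L_0$. The residue field and value group of $L_1$ embed elementarily into those of $L_2$, over those of $L_0$. By Fact~\ref{fact}(b), these maps come from an $L_0$-embedding $L_1\to L_2$, and $L_1\subseteq L_2$ again satisfies the hypotheses. Iterating gives a chain with $L_i\preceq L_{i+2}$. Its union is an elementary extension of both $L_0$ and $L_1$.
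\end{proof}

\subsection{An equivariant Hensel lemma}

In the next lemma nothing is assumed about how $G_L$ moves the variables $Y_i$.

\begin{lem}\label{lem:hensel}
Let $L$ be tame, let $V$ be the valuation ring of $\wt L$, and let $\wt k$ be its residue field. Let $B$ be ind-\'etale over $V[Y_1,\dots,Y_d]$, that is, a filtered colimit of \'etale algebras. Suppose that $G_L$ acts on the ring $B$ with open stabilizers, compatibly with its action on $V$. Then every equivariant $V$-algebra homomorphism $\pi\colon B\to\wt k$ lifts to an equivariant $V$-algebra homomorphism $B\to V$.
\end{lem}
\begin{proof}
The ideal $\mathfrak q=\ker\pi$ is $G_L$-stable. The $\wt k$-vector space $W=\Omega_{B/V}\otimes_B\wt k$ has dimension $d$. As $B=V+\mathfrak q$, it is spanned by the $dy$ with $y\in\mathfrak q$. Call $z\in\mathfrak q$ \emph{semi-invariant} if $\sigma z\in V^\times z$ for all $\sigma\in G_L$. We claim that the differentials of semi-invariants span $W$.

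Let $y\in\mathfrak q$. Choose a finite Galois extension $M/L$ such that $G_M$ fixes $y$, and put $H=\Gal(M/L)$. For $c\in M^\times$ each $\sigma c/c$ is a unit of $V$, and we set
\[
z_c=\sum_{\sigma\in H}\frac{\sigma c}{c}\,\sigma y\in\mathfrak q .
\]
Then $\tau z_c=(c/\tau c)z_c$ for $\tau\in G_L$, so $z_c$ is semi-invariant. In $W$ we have
\[
dz_c=\sum_{\sigma\in H}\chi_\sigma(c)\,d(\sigma y),\qquad\text{where }\chi_\sigma(c)=\overline{\sigma c/c}.
\]
The characters $\chi_\sigma\colon M^\times\to\wt k^\times$ are pairwise distinct, because $\chi_\sigma=\chi_\tau$ puts $\tau^{-1}\sigma$ in the ramification group. Hence they are linearly independent. A linear form that kills every $dz_c$ therefore kills $dy$, and the claim follows.

Choose semi-invariants $z_1,\dots,z_d$ whose differentials form a basis of $W$. Write $B=\varinjlim B_j$, with each $B_j$ \'etale over $V[Y]$ and containing compatible preimages of the $z_i$. By the Jacobian criterion, $B_j/(z_1,\dots,z_d)$ is \'etale over $V$ at the point given by $\pi$. Since $V$ is henselian, this point lifts uniquely to $V$. In the limit, there is a unique $V$-algebra homomorphism $s\colon B\to V$ that lifts $\pi$ and kills all $z_i$. For $\sigma\in G_L$, the map $\sigma^{-1}s\sigma$ has the same properties, so it equals $s$.
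\end{proof}

\subsection{Deeply ramified valued fields}

\begin{defi}
For a prime $p$ and $e\in\N\cup\{\infty\}$, let $\CC_{p,e}$ be the class of henselian $(L,w,t)$ of characteristic $p$ and degree of imperfection $e$ such that $0\neq t\in\M_w$, the field $L$ is dense in $L\perf$, and $(L,w^+)$ is separably tame. Put $\CC_p=\bigcup_e\CC_{p,e}$.
\end{defi}

Each $\CC_{p,e}$ is elementary by \cite[\S2]{JS26}; the case $e=0$ is in \cite[\S4]{JK25}. If $L\in\CC_p$, then $L\perf\in\CC_{p,0}$ has the same value group. Ramification groups shrink under coarsening. So a non-trivially valued separably tame field of characteristic $p$ lies in $\CC_p$ for every choice of $t$.

\begin{lem}\label{lem:interior}
Let $(P,w,t)\in\CC_{p,0}$, let $A\subseteq P$ be a subfield, and let $x\in P^n$ be algebraically independent over $A$. Then every $\Lval(A)$-definable set $D\ni x$ is a neighbourhood of $x$.
\end{lem}
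\begin{proof}
After passing to an elementary extension, $w^+$ is non-trivial and so induces the same topology as $w$. If the lemma fails, then some elementary extension $(P^*,w^*,u)$ of $(P,w,w^+)$ contains a tuple $x'\notin D(P^*)$ with $u(x_i'-x_i)>w^+P$ for all $i$. Let $u_0$ be the coarsening of $u$ by the convex hull of $w^+P$. It is henselian, and it is trivial on $P$.

Extend $x$ to a transcendence basis $X$ of $P/A$. Let $\iota\colon A[X]\to\O_{u_0}$ send $x$ to $x'$ and fix $A$ and the rest of $X$. Then $\iota a\equiv a$ modulo $\M_{u_0}$ for all $a$. The map extends with this property to $A(X)$, then to $A(X)\perf$, and by Hensel's lemma to the separable algebraic extension $P$. Now $\iota a/a\in1+\M_u$ for all $a\in P^\times$. So $\iota\colon(P,w^+)\to(P^*,u)$ is an embedding that induces the same maps on value groups and residue fields as the inclusion. By Lemma~\ref{lem:mc}, with $\bar w$ as additional structure, $\iota$ is elementary for $w$. Hence $x'=\iota x\in D(P^*)$, a contradiction.
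\end{proof}

\begin{prop}\label{prop:descent}
Let $L$ and $L'$ be valued fields, each of which lies in $\CC_p$ for some choice of $t$. Let $K$ be a common valued subfield with $L/K$ separable.
\begin{enumerate}[(a)]
\item Suppose that $L'/K$ is separable and that $L,L'$ have the same degree of imperfection $e\in\N\cup\{\infty\}$. If $L\perf\equiv_K(L')\perf$, then $L\equiv_KL'$.
\item If $\Th_\exists(L\perf/K)\subseteq\Th_\exists((L')\perf/K)$, then $\Th_\exists(L/K)\subseteq\Th_\exists(L'/K)$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $\mu>|K|+\aleph_0$. Replace the pairs $(L\perf,L)$ and $((L')\perf,L')$ by $\mu$-saturated elementary extensions $(P,L)$ and $(P',L')$. Then $L'$ and $(L')^p$ are dense in $P'$, and every element of $P'$ that is separable algebraic over $L'$ lies in $L'$. The same holds for $(P,L)$.

(a) Consider the isomorphisms $f\colon A\to A'$ between subfields of $L$ and $L'$ of size less than $\mu$ such that $L/A$ and $L'/A'$ are separable and $f$ is elementary as a partial map from $P$ to $P'$. The identity of $K$ is one of them. We show that they form a back-and-forth system. By symmetry it suffices to extend $f$ to a given $a\in L$. We identify $A$ with $A'$.

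Choose $B\preceq L$ of size less than $\mu$ containing $A(a)$, and a $p$-basis $b$ of $B$ over $A$. Since $B/A$ is separable, $b$ is algebraically independent over $A$, the extension $B/A(b)$ is separable, and $b$ together with a $p$-basis of $A$ is a $p$-basis of $B$. Consider the partial type over $A$ in $(P',L')$ asking for a copy of $B$ which
\begin{itemize}
\item lies in $L'$,
\item realizes in $P'$ the type of $B$ over $A$ in $P$, and
\item makes the copy of $b$ $p$-independent over $A$ in $L'$.
\end{itemize}
The last condition makes $L'$ separable over the copy, so a realization gives the required extension of $f$. It remains to check finite satisfiability.

A finite part of the type involves a finite $b_0\subseteq b$ and finitely many elements of a field $A(b_0,x,y)\subseteq B$, where $(b_0,x)$ is algebraically independent over $A$ and $y$ is separable algebraic over $A(b_0,x)$. Write these elements as rational functions of $b_0,x,y$. The second condition then becomes a single $\Lval(A)$-formula $\varphi(b_0,x,y)$. We may assume that $\varphi$ says that $y$ is a simple root of a certain polynomial over $A[b_0,x]$. As $f$ is elementary and $P'$ is saturated, the set $D$ defined in $P'$ by $\exists y\,\varphi$ has a point that is algebraically independent over $A$. By Lemma~\ref{lem:interior}, $D$ has non-empty interior.

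There are $|b_0|$ elements $c_i\in L'$ that are $p$-independent over $A$. For finite $e$ this holds because the degrees of imperfection agree, and for $e=\infty$ it holds by saturation. By density, $D$ has an interior point $((d_i^p)_i,x')$ with all $d_i$ and $x'$ in $L'$. Put $b_i'=d_i^p+\varepsilon^pc_i$, with $\varepsilon\in L'\setminus\{0\}$ of large value. Then $(b',x')\in D$, and $b'$ is $p$-independent over $A$. A witness $y'\in P'$ is separable algebraic over $L'$, so it lies in $L'$.

(b) An existential sentence over $K$ that holds in $L$ has witnesses in a field $K(x,y)$ as above, with $b_0$ empty. This time $\varphi(x,y)$ is a quantifier-free condition on rational functions. For each non-zero polynomial $h$ over $K$, the sentence $\exists x,y\,(\varphi\wedge h(x)\ne0)$ holds in $P'$. By saturation, $D$ again has an algebraically independent point. As in (a), $\varphi$ has a solution in $L'$.
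\end{proof}

\subsection{Residue algebras}

Let $(L,w)$ be henselian, and let $A$ be a finite \'etale $L$-algebra, so that $A=\prod_iA_i$ with each $A_i/L$ a finite separable field extension. The integral closure $\O_A$ of $\O_w$ in $A$ is the product of the valuation rings of the $A_i$. We put
\[
\kappa(A)=\prod_iA_iw\qquad\text{and, if $t$ is given,}\qquad R(A)=\O_A/(t).
\]
An element of $A$ lies in $\O_A$ if and only if the non-leading coefficients of its characteristic polynomial lie in $\O_w$. It lies in the kernel of $\O_A\to\kappa(A)$ if and only if they lie in $\M_w$. Hence $\kappa(A)$ and $R(A)$ are interpretable in $L$, uniformly in $t$ and the structure constants of $A$.

\begin{defi}
Let $(K,v)\subseteq(L,w)$, let $E\subseteq\wt K$ be finite Galois over $K$, and let $\O_E$ be the integral closure of $\O_v$ in $E$. The language $\LL_E$ is the ring language with a unary function symbol for each element of $\Gal(E/K)$ and a constant for each element of $\O_E$. We consider the $\LL_E$-structures
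\[
\kappa_E(L)=\kappa(L\otimes_KE)\qquad\text{and, if $t\in K$,}\qquad R_E(L)=R(L\otimes_KE).
\]
We write $\bk(L/K)$ for the many-sorted structure formed by all $\kappa_E(L)$ and the inclusions between them, and $\bR(L/K)$ for the one formed by all $R_E(L)$.
\end{defi}

These structures are interpretable in $L$ over $K$, by formulas that do not depend on $L$. Note that $\kappa_K(L)=Lw$ and $R_K(L)=\O_w/(t)$. If $L$ is dense in $L\perf$, then approximating coordinates in a $K$-basis of $E$ gives
\begin{equation}\label{eq:perf}
\kappa_E(L)=\kappa_E(L\perf)\qquad\text{and}\qquad R_E(L)=R_E(L\perf).
\end{equation}

\begin{lem}\label{lem:sorts}
Let $K$ be a common valued subfield of $L$ and $L'$. Suppose that $S=\kappa$ and both fields are tame, or that $S=R$, $t\in K$ and both fields are in $\CC_{p,0}$.
\begin{enumerate}[(a)]
\item If $S_E(L)\equiv S_E(L')$ for all $E$, then $\mathbf S(L/K)\equiv\mathbf S(L'/K)$. The same holds for inclusion of existential theories.
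\item Every embedding $\mathbf S(L/K)\to\mathbf S(L'/K)$ is also an embedding $\mathbf S(L/K\perf)\to\mathbf S(L'/K\perf)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $E\subseteq E'$ and $H=\Gal(E'/E)$. Write $|H|=qm$, with $q$ a power of the residue characteristic exponent and $m$ prime to it. We claim that
\[
S_E(L)=\{x^q: x\in S_{E'}(L)\text{ is fixed by }H\}.
\]
One inclusion holds because $x\mapsto x^q$ is surjective on $S_E(L)$. For the other, lift a fixed element $x$ to $a\in\O_{L\otimes E'}$. The polynomial $\prod_{\sigma\in H}(X-\sigma a)$ has coefficients in $\O_{L\otimes E}$ and reduces to $(X^q-x^q)^m$. So $mx^q\in S_E(L)$, and $m$ is a unit. By the claim, a sentence involving finitely many sorts translates uniformly into a sentence about a single larger sort. Existential sentences remain existential.

(b) The finite Galois extensions of $K\perf$ are the fields $E\perf=K\perf\otimes_KE$. So the sorts and the Galois actions are unchanged, and only the constants $a\in\O_{E\perf}$ are new. Choose a power $q>1$ of the characteristic with $a^q\in E$. If $S=\kappa$, then $a$ names the unique $q$-th root of an old constant. If $S=R$, let $b$ be a root of the separable polynomial $X^q-t^qX-a^q$ in a finite Galois extension $E'\supseteq E$ of $K$. Then $b\in\O_{E'}$ and $b-a=tb^{1/q}$. So $a$ names the same element of $R_{E'}$ as the old constant $b$.
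\end{proof}

\begin{lem}\label{lem:tilt}
Let $(L,w,t)\in\CC_{p,0}$ be $\aleph_1$-saturated, let $A$ be a finite \'etale $L$-algebra, and put $I_A=\bigcap_nt^n\O_A$. Then $a\mapsto(a^{1/p^n}\bmod t)_n$ induces an isomorphism
\[
\O_A/I_A\cong\varprojlim_{x\mapsto x^p}R(A).
\]
Moreover, $(\O_A/I_A)[1/t]$ is the algebra $\kappa(A)$ formed with respect to $w^+$.
\end{lem}
\begin{proof}
The ring $\O_A$ is perfect, so the map is a well-defined homomorphism with kernel $\bigcap_nt^{p^n}\O_A=I_A$. Let $(x_n)_n$ lie in the limit, and let $a_n$ lift $x_n$. The image of $a_n^{p^n}$ begins with $x_0,\dots,x_n$, so saturation gives surjectivity. Finally, in each factor $A_i$ the valuation ring of $w^+$ is $\O_{A_i}[1/t]$, and its maximal ideal is $I_{A_i}$.
\end{proof}

We end the section with two examples in which $\O/(t)$ and the value group do not determine the theory over $K$. The first is of a familiar kind.

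\begin{examp}\label{ex:kummer}
Let $p$ be odd, let $c\in\F_p$ be a non-square, and give $K=\F_p((t^{\Q}))((s^{\Z[1/p]}))$ the composite valuation. The fields $K$, $K(\sqrt s)$ and $K(\sqrt{cs})$ lie in $\CC_{p,0}$. The last two have the same value group and the same ring $\O/(t)$, but $s$ is a square in only one of them.
\end{examp}

In the second example the obstruction is defect. The base is relatively algebraically closed in both fields, and even the leading term structures agree.

\begin{examp}\label{ex:wild}
Let $k_0$ be the algebraic closure of $\F_p((t))$, give $k_0(x)$ the Gauss valuation, and let $k=(k_0(x)^h)\perf$. Put $c_1=x$ and $c_2=x/t$. Then $c_1\in\O_k\setminus\wp(k)$. If $\wp(y)=c_2$, then $t^{1/p}y$ has residue $\bar x^{1/p}$. So $k(y)/k$ has degree $p$ and trivial residue extension, whence $c_2\notin\O_k+\wp(k)$.

Extend the $s$-adic valuation $u$ of $k_0(s)$ to an algebraic closure $C$. Let $K$ be the fixed field of a non-trivial element of the ramification group. Then $G_K\cong\Z_p$, $uK=\Q$ and $Ku=k_0$. Pick $a\in K\setminus\wp(K)$. The maximal pro-$p$ quotient of $G_k$ is free, so there are continuous surjections $\alpha_i\colon G_k\to G_K$ that pull the Artin--Schreier character of $a$ back to that of $c_i$.

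The valuation $u$ has a unique extension to $M=\operatorname{Frac}(\wt k\otimes_{k_0}C)$ that is trivial on $\wt k$. It has residue field $\wt k$ and value group $\Q$. Let $\sigma\in G_k$ act on $M$ by $\sigma\otimes\alpha_i(\sigma)$, and let $M_i$ be the fixed field. Then $M_i/k.K$ is immediate, $M=M_i\otimes_k\wt k$, $M_i\cap C=K$ and $a-c_i\in\wp(M_i)$. A maximal immediate extension $L_i$ of $(M_i,u)$ is tame. Since $L_i\otimes_{M_i}M=L_i\otimes_k\wt k$ is a field, $K$ is relatively algebraically closed in $L_i$.

Let $w_i$ be the composition of $u$ with the valuation of $k$. Then $(L_i,w_i,t)\in\CC_{p,0}$. Both fields have the same value group, ring $\O/(t)$ and group $L_i^\times/(1+t\O)$ as $k.K$. However, $a\in\O_{w_i}+\wp(L_i)$ holds if and only if $c_i\in\O_k+\wp(k)$, that is, only for $i=1$.
\end{examp}

\section{AKE principles over arbitrary base fields and applications}

Everything in this section rests on the following embedding theorem.

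\begin{thm}\label{thm:emb}
Let $(L,w)$ and $(L',w')$ be tame, with $L'$ $|L|^+$-saturated, and let $(K,v)$ be any common valued subfield. Let $\Phi\colon\bk(L/K)\to\bk(L'/K)$ be an embedding, and let $\gamma\colon wL\to w'L'$ be an embedding over $vK$. Then there is a $K$-embedding of valued fields $L\to L'$ that induces $\gamma$ and $\Phi|_{Lw}$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:sorts}(b) we may assume that $K$ is perfect. Put $C=\wt K$, $k=Lw$ and $k'=L'w'$. The residue fields of $\wt L$ and $\wt{L'}$ are $\wt k$ and $\wt{k'}$. Extend $\Phi|_k$ to an embedding $\rho\colon\wt k\to\wt{k'}$.

\emph{Step 1: matching the copies of $C$.}
A $K$-embedding $j\colon C\to\wt L$ gives maps $L\otimes_KE\to\wt L$, and hence a $k$-algebra homomorphism
\[
\pi_j\colon\bigcup_E\kappa_E(L)\to\wt k,
\]
whose image is the residue field of $L.jC$. Every $k$-algebra homomorphism $\bigcup_E\kappa_E(L)\to\wt k$ has this form. Indeed, on $\kappa_E(L)$ it factors through the residue field of one factor of $L\otimes_KE$. As $G_L\to G_k$ is onto, it is induced by an $L$-embedding of that factor into $\wt L$. So the suitable embeddings $E\to\wt L$ form an inverse system of non-empty finite sets, and we take $j$ in the limit.

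Fix a $K$-embedding $j'\colon C\to\wt{L'}$. The image of $\pi_{j'}\Phi$ is algebraic over $\rho(k)$, so it lies in $\rho(\wt k)$. Hence there is $j$ with
\begin{equation}\label{eq:match}
\rho\,\pi_j=\pi_{j'}\,\Phi .
\end{equation}
Evaluating at constants gives $\rho(\overline{jc})=\overline{j'c}$ for every $c$ in the integral closure of $\O_v$ in $C$. A valuation ring of $C$ above $\O_v$ is the localization of this integral closure at its centre. So $j$ and $j'$ induce the same valuation on $C$. We call it $v$, and from now on $\O_C$ is its valuation ring. If we identify $C$ with $jC$ and $j'C$, then $\rho$ is the identity on $Cv$.

\emph{Step 2: matching the Galois actions.}
Let $\sigma'\in G_{L'}$. Define $g\in G_K$ by $\sigma'j'=j'g$. The automorphism $\bar\sigma'$ fixes $\rho(k)$, so it preserves $\rho(\wt k)$, and we can define $\tau=\rho^{-1}\bar\sigma'\rho\in G_k$. The map $\sigma'\mapsto(g,\tau)$ is a continuous homomorphism $G_{L'}\to G_K\times G_k$. We claim that some $\sigma\in G_L$ satisfies $\sigma j=jg$ and $\bar\sigma=\tau$.

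Since $\Phi$ commutes with $g$, equation \eqref{eq:match} gives
\[
\rho\tau\pi_j=\bar\sigma'\pi_{j'}\Phi=\pi_{j'}g\Phi=\pi_{j'}\Phi g=\rho\pi_{jg}.
\]
Thus $\tau\pi_j=\pi_{jg}$. In particular $\pi_j$ and $\pi_{jg}$ have the same kernel, so $j$ and $jg$ select the same factor of every $L\otimes_KE$. Hence $\sigma_0j=jg$ for some $\sigma_0\in G_L$. Now $\bar\sigma_0\pi_j=\tau\pi_j$, so $\bar\sigma_0^{-1}\tau$ fixes the residue field of $L.jC$. It therefore lifts to some $\sigma_1\in G_{L.jC}$, and $\sigma=\sigma_0\sigma_1$ proves the claim.

\emph{Step 3: a tame intermediate field.}
Let $T\subseteq\O_w$ lift a transcendence basis of $k/Kv$, and let $F$ be the relative algebraic closure of $K(T)$ in $L$. By Fact~\ref{fact}(a), $F$ is tame, $Fw=k$, and $wL/wF$ is torsion-free. As $wK(T)=vK$, the field $\wt F\subseteq\wt L$ has value group $vC$. So every element of $\wt F^\times$ is an element of $C^\times$ times a unit.

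It follows that an element $\sigma\in G_F$ which is trivial on $C$ and on $\wt k$ satisfies $\overline{\sigma a/a}=1$ for all $a\in\wt F^\times$. By tameness, $\sigma=1$. So $G_F\to G_K\times G_k$ is injective, and by compactness it is a homeomorphism onto its image. By Step 2, this image contains the image of $G_{L'}$. We obtain a continuous homomorphism $\theta\colon G_{L'}\to G_F$ with
\begin{equation}\label{eq:theta}
\theta(\sigma')|_C=\sigma'|_C\qquad\text{and}\qquad\rho\circ\overline{\theta(\sigma')}=\bar\sigma'\circ\rho .
\end{equation}

\emph{Step 4: embedding finitely generated subfields of $F$.}
Let $T_0\subseteq T$ be finite, of size $d$, and let $F_0\subseteq F$ be a finite extension of $K(T_0)$. We construct a $K$-embedding of valued fields $F_0\to L'$ that induces $\rho$ on residue fields.

Let $N$ be the henselization of $F_0.C$ in $\wt F$. It is stable under $G_F$, because $G_F$ preserves $F_0.C$ and the valuation. Its residue field is finitely generated of transcendence degree $d$ over the algebraically closed field $Cv$. Choose $y_1,\dots,y_d\in F_0.C$ lifting a separating transcendence basis. The extension $N/C(y)^h$ is finite, with separable residue extension and no extension of the value group. It is defectless by Fact~\ref{fact}(c). Hence it is unramified, and the valuation ring $\O_N$ is \'etale over that of $C(y)^h$. The latter ring is the henselization of a localization of $\O_C[y]$. So $\O_N$ is ind-\'etale over the polynomial ring $\O_C[y]$.

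Let $V$ be the valuation ring of $\wt{L'}$. Then $B=\O_N\otimes_{\O_C}V$ is ind-\'etale over $V[y]$. By \eqref{eq:theta} and Step 1, the formulas
\[
\sigma'(a\otimes b)=\theta(\sigma')a\otimes\sigma'b,\qquad\pi(a\otimes b)=\rho(\bar a)\,\bar b
\]
define an action of $G_{L'}$ on $B$ and an equivariant $V$-algebra homomorphism $\pi\colon B\to\wt{k'}$. Stabilizers are open because $\theta$ is continuous. Lemma~\ref{lem:hensel} gives an equivariant lift $s\colon B\to V$.

The map $a\mapsto s(a\otimes1)$ is a local homomorphism of $\O_C$-algebras $\O_N\to V$ that induces $\rho$. It is injective, since every element of $\O_N$ is an element of $\O_C$ times a unit. So it extends to an equivariant $C$-embedding of valued fields $N\to\wt{L'}$. As $\theta(G_{L'})$ fixes $F_0$, the image of $F_0$ is fixed by $G_{L'}$. It therefore lies in the perfect field $L'$.

\emph{Step 5: conclusion.}
The field $F$ is the directed union of the fields $F_0$. By saturation, there is a $K$-embedding of valued fields $F\to L'$ that induces $\Phi|_k$. On $wF$ it agrees with $\gamma$, because $wF/vK$ is torsion. Fact~\ref{fact}(b), applied over the tame field $F$, extends it to $L$ as required.
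\end{proof}

\begin{thm}\label{thm:tame}
Let $(L,w)$ and $(L',w')$ be separably tame fields of the same degree of imperfection $e\in\N\cup\{\infty\}$, and let $(K,v)$ be a common valued subfield. If $e>0$, assume that $L/K$ and $L'/K$ are separable. The following are equivalent:
\begin{enumerate}[(i)]
\item $(L,w)\equiv_K(L',w')$;
\item $wL\equiv_{vK}w'L'$, and $\kappa_E(L)\equiv\kappa_E(L')$ in $\LL_E$ for every finite Galois extension $E/K$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) $\Rightarrow$ (ii) holds by uniform interpretability. Assume (ii). If the valuations are trivial, then the case $E=K$ is (i). Otherwise, \eqref{eq:perf} and Proposition~\ref{prop:descent}(a) reduce us to $e=0$. We may take $L'$ sufficiently saturated. By Lemma~\ref{lem:sorts}(a), there are elementary embeddings $\Phi$ and $\gamma$ as in Theorem~\ref{thm:emb}. The resulting $K$-embedding $L\to L'$ is elementary by Lemma~\ref{lem:mc}.
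\end{proof}

To treat deeply ramified fields, we apply Theorem~\ref{thm:emb} to the coarsening $w^+$.

\begin{prop}\label{prop:emb}
Let $(L,w,t),(L',w',t)\in\CC_{p,0}$ be $\aleph_1$-saturated, with a common valued subfield $K\ni t$. Let $\Psi\colon\bR(L/K)\to\bR(L'/K)$ be an embedding, and let $\gamma\colon wL\to w'L'$ be an embedding over $vK$. Then $(L,w)$ embeds over $K$ into an elementary extension of $(L',w')$. If $\Psi$ and $\gamma$ are isomorphisms, then $(L,w)\equiv_K(L',w')$.

If $K$ is perfect, $(K,v^+)$ is defectless and $w^+L/v^+K$ is torsion-free, then it is enough to be given $\Psi$ on the sort $R_K(L)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:sorts}(b) we may assume that $K$ is perfect. Take inverse limits along Frobenius. By Lemma~\ref{lem:tilt}, $\Psi$ induces injective ring homomorphisms
\[
\O_{L\otimes E}/I_{L\otimes E}\to\O_{L'\otimes E}/I_{L'\otimes E},
\]
compatible with inclusions and Galois actions. They respect the constants, because $\O_E$ is closed under $p$-th roots. The integral closure of $\O_{v^+}$ in $E$ is $\O_E[1/t]$. So inverting $t$ gives an embedding $\Phi\colon\bk(L/K)\to\bk(L'/K)$, where these structures are formed with respect to $w^+$ and $(w')^+$.

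On $Lw^+$, the map $\Phi$ sends $\O_{\bar w}$ into $\O_{\bar w'}$ and reduces to $\Psi$ modulo $t$. Every non-unit of $\O_w/(t)$ annihilates a non-zero element, and $\Psi$ is injective, so $\Psi$ preserves non-units. Hence $\Phi$ is an embedding of valued fields $(Lw^+,\bar w)\to(L'(w')^+,\bar w')$. Since $\gamma$ fixes $vt$, it induces an embedding $\gamma^+\colon w^+L\to(w')^+L'$ over $v^+K$.

Let $(L^*,w^*,u)$ be an $|L|^+$-saturated elementary extension of $(L',w',(w')^+)$. Theorem~\ref{thm:emb} gives a $K$-embedding $\iota\colon(L,w^+)\to(L^*,u)$ that induces $\Phi|_{Lw^+}$ and $\gamma^+$. It respects $w$, because $\O_w$ is the preimage of $\O_{\bar w}$. If $\Psi$ and $\gamma$ are isomorphisms, then so are $\Phi$ and $\gamma^+$. In that case $\iota$ is elementary by Lemma~\ref{lem:mc}, with $\bar w$ as additional structure.

Under the last set of hypotheses, Fact~\ref{fact}(b) applies over $(K,v^+)$ in place of Theorem~\ref{thm:emb}, and only the sort $E=K$ is used.
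\end{proof}

\begin{thm}\label{thm:main}
Let $(L,w,t),(L',w',t)\in\CC_{p,e}$, and let $(K,v)$ be a common valued subfield containing $t$. If $e>0$, assume that $L/K$ and $L'/K$ are separable. The following are equivalent:
\begin{enumerate}[(i)]
\item $(L,w)\equiv_K(L',w')$;
\item $wL\equiv_{vK}w'L'$, and $R_E(L)\equiv R_E(L')$ in $\LL_E$ for every finite Galois extension $E/K$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) $\Rightarrow$ (ii) holds by uniform interpretability. Assume (ii). By \eqref{eq:perf} and Proposition~\ref{prop:descent}(a), we may assume that $e=0$. Lemma~\ref{lem:sorts}(a) gives $\bR(L/K)\equiv\bR(L'/K)$. These structures and the value groups commute with ultrapowers of $L$ and $L'$, the field $K$ being kept fixed. By the Keisler--Shelah theorem, we may therefore assume that $\bR(L/K)\cong\bR(L'/K)$ and $wL\cong_{vK}w'L'$. A further non-principal ultrapower over $\N$ makes both fields $\aleph_1$-saturated. Now Proposition~\ref{prop:emb} gives (i).
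\end{proof}

The tameness assumption on the coarsenings of $L$ and $L'$ cannot be dropped as well. Let $K$ be the algebraic closure of $\F_p((t))$, and give the Hahn field $K((s^{\Q}))$ and its subfield of Puiseux series the composite valuation. Both are perfect and henselian, and (ii) holds. Only the first contains a root of $X^p-X-1/s$.

\subsection*{Defectless base fields}
By \eqref{eq:perf}, every element of the valuation ring of $K\perf$ names an element of $\O_w/(t)$.

\begin{cor}\label{cor:defectless}
In the situation of Theorem~\ref{thm:main}, suppose that $(K\perf,v^+)$ is defectless and that $w^+L/v^+K\perf$ is torsion-free. Then $L\equiv_KL'$ if and only if $wL\equiv_{vK}w'L'$ and $\O_w/(t)\equiv\O_{w'}/(t)$ over $\O_{K\perf}/(t)$. The two hypotheses hold in each of the following cases:
\begin{enumerate}[(a)]
\item $(K,v,t)\in\CC_p$ and $vK\preceq_\exists wL$;
\item the multiples of $vt$ are cofinal in $vK$, for instance if $K$ has rank $1$.
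\end{enumerate}
\end{cor}
\begin{proof}
Let $a\in\O_{K\perf}$, and let $q$ be a power of $p$ with $a^q\in K$. The class of $a$ in $\O_w/(t)$ is defined over $K$ by $x^q-a^q\in t^q\O_w$. This gives one implication.

For the other, note that the torsion condition can be restated as follows: whenever $\delta\in vK\perf$, $m,n\geq1$ and $|\delta-nx|\le m\cdot vt$ has a solution in $wL$, the class of $\delta$ is divisible by $n$ in $v^+K\perf$. So the condition passes to ultrapowers of $L$. Replace all three fields by their perfect hulls, using Proposition~\ref{prop:descent}(a). Then argue as in Theorem~\ref{thm:main}, with the last part of Proposition~\ref{prop:emb}.

In case (a), $(K\perf,v^+)$ is tame, $vK\perf=vK$, and the restated condition follows from $vK\preceq_\exists wL$. In case (b), $v^+$ is trivial.
\end{proof}

In case (a) we have $\O_{K\perf}/(t)=\O_v/(t)$. We thus recover the equivalence of \cite{JS26} quoted in the introduction, without its hypothesis on relative degrees of imperfection.

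\subsection*{Elementary equivalence}
For $(L,w,t)\in\CC_p$, put $h(t)=\sup\{n: t\in L^{p^n}\}\in\N\cup\{\infty\}$. Let $\tau_n\in\O_w/(t)$ be the element named by $t^{1/p^n}\in L\perf$.

\begin{cor}\label{cor:pointed}
Two members $(L,w,t)$ and $(L',w',t')$ of $\CC_{p,e}$ are elementarily equivalent as pointed valued fields if and only if
\begin{enumerate}[(i)]
\item $h(t)=h(t')$,
\item $(wL,wt)\equiv(w'L',w't')$, and
\item $(\O_w/(t),(\tau_n)_n)\equiv(\O_{w'}/(t'),(\tau'_n)_n)$.
\end{enumerate}
\end{cor}
\begin{proof}
The conditions are necessary, since each $\tau_n$ is definable from $t$. Conversely, identify $t$ with $t'$. Let $K=\F_p(t^{1/p^{h(t)}})$, which we read as $\F_p(t)\perf$ if $h(t)=\infty$. Both fields are separable over $K$ and induce the $t$-adic valuation on it. The ring $\O_{K\perf}/(t)$ is generated by the $\tau_n$, and every element of $vK$ is definable from $vt$. So case (b) of Corollary~\ref{cor:defectless} applies.
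\end{proof}

Jahnke and van der Schaaf ask whether, for $e>0$, condition (ii) and the equivalence of the pure rings $\O/(t)$ are enough \cite[\S3]{JS26}. They are not.

\begin{examp}\label{ex:question}
Let $q=p^2$ and $e\ge1$. Choose $e$ algebraically independent elements of $\F_q((s^{\Q}))$, one of them $s$. Let $L$ be the relative separable closure of the field that they generate over $\F_q$. By Fact~\ref{fact}(a), $L\perf$ is tame. So $L$ lies in $\CC_{p,e}$ for every choice of $t$.

Take $c\in\F_q\setminus\{0,1\}$, and put $t=s^{q-1}$ and $t'=ct$. These elements have the same value, generate the same ideal, and satisfy $h(t)=h(t')$. But only $t$ is a $(q-1)$-th power. So the constants $\tau_n$ are needed. The same elements of $L\perf$ show that they are also needed for $e=0$, so the remark preceding the question in \cite{JS26} should include them. A similar phenomenon in mixed characteristic appears in \cite[\S2]{JKV26}.

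Condition (i) is needed too. By density, an $\aleph_1$-saturated elementary extension of $L$ contains a $p$-th power $s'$ with $w(s'-s)>n\cdot ws$ for all $n$. The elements $s$ and $s'$ satisfy (ii) and (iii), while $h(s)=0<h(s')$.
\end{examp}

In mixed characteristic, the theory of a tame field is not determined by its residue field and value group, even if the algebraic part and the value of $p$ are fixed \cite{Ket26}. It is determined by the pointed value group and an expansion of $\O/(p)$ \cite{JKV26}. Theorem~\ref{thm:tame} with $K=\Q$ replaces $\O/(p)$ by finite algebras over the residue field.

\begin{cor}
Two tame fields of mixed characteristic $(0,p)$ are elementarily equivalent if and only if $(wL,wp)\equiv(w'L',w'p)$ and $\kappa_E(L)\equiv\kappa_E(L')$ for every Galois number field $E$.\qed
\end{cor}

\subsection*{Existential theories}

\begin{thm}\label{thm:ex}
Let $(L,w,t),(L',w',t)\in\CC_p$, and let $K\ni t$ be a common valued subfield with $L/K$ separable. The following are equivalent:
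\begin{enumerate}[(i)]
\item $\Th_\exists(L/K)\subseteq\Th_\exists(L'/K)$;
\item $\Th_\exists(wL/vK)\subseteq\Th_\exists(w'L'/vK)$, and $\Th_\exists(R_E(L))\subseteq\Th_\exists(R_E(L'))$ for every finite Galois extension $E/K$.
\end{enumerate}
\end{thm}
\begin{proof}
If (i) holds, then $L$ embeds over $K$ into an elementary extension of $L'$. This induces embeddings of the value groups and of all $R_E$, which gives (ii).

Assume (ii). By \eqref{eq:perf} and Proposition~\ref{prop:descent}(b), it suffices to prove (i) for the perfect hulls. We may take $L$ to be $\aleph_1$-saturated and $L'$ to be $|L|^+$-saturated. By Lemma~\ref{lem:sorts}(a) there are embeddings $\Psi$ and $\gamma$ as in Proposition~\ref{prop:emb}, and that proposition gives (i).
\end{proof}

\subsection*{Quantifier elimination}
Let $G$ be a finite group. A \emph{$G$-code of dimension $n$} over a field $L$ is a tuple $a$ that lists the structure constants of an \'etale $L$-algebra $A_a$ on $L^n$ and the matrices of an action of $G$ on it by $L$-algebra automorphisms. We add the following definable symbols to $\Lval$.
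\begin{enumerate}[(1)]
\item The multiplicative inverse, with $0^{-1}=0$.
\item If $e>0$, the $\lambda$-functions. They satisfy $x=\sum_Iy^I\lambda_I(x,y)^p$ when the finite tuple $y$ is $p$-independent and $x\in L^p(y)$, and they are $0$ otherwise. A subfield $K$ is closed under them exactly when $L/K$ is separable \cite[\S2]{Ans25}.
\item For each formula $\chi$ of ordered abelian groups, a predicate saying that $x_1,\dots,x_m$ are non-zero and $wL\models\chi(wx_1,\dots,wx_m)$.
\item For each $G$, each $n$ and each formula $\psi$ in the language of rings with a $G$-action, a predicate saying that $a$ is a $G$-code of dimension $n$, that $b_1,\dots,b_m\in L^n$ lie in $\O_{A_a}$, and that their images satisfy $\psi$ in $\kappa(A_a)$.
\end{enumerate}
Call the resulting language $\LL_\kappa$. Let $\LL_R$ be defined in the same way, with a constant $t$ and with $R(A_a)$ in place of $\kappa(A_a)$.

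\begin{thm}\label{thm:qe}
The theory of $\CC_{p,e}$ eliminates quantifiers in $\LL_R$. The theory of tame fields eliminates quantifiers in $\LL_\kappa$, and so does the theory of separably tame fields of characteristic $p$ and degree of imperfection $e$.
\end{thm}
\begin{proof}
It suffices to show that two models $L,L'$ are elementarily equivalent over any common substructure $K$. By (1) and (2), $K$ is a valued subfield, and both extensions are separable if $e>0$. By (3), $wL\equiv_{vK}w'L'$.

Let $E/K$ be finite Galois with group $G$. A $K$-basis of $E$ gives a $G$-code $a$ over $K$, which codes $L\otimes_KE$ over $L$ and $L'\otimes_KE$ over $L'$. The elements of $\O_E$ have coordinates in $K$. So each $\LL_E$-sentence about $R_E$, respectively $\kappa_E$, is expressed by a predicate of type (4) with parameters in $K$. Hence it has the same truth value for $L$ and $L'$. Now apply Theorem~\ref{thm:main}, respectively Theorem~\ref{thm:tame}.
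\end{proof}

For (separably) tame fields, this can be restated as an elimination of field quantifiers. Take the usual three-sorted language with the symbols (1) and (2). Add relations $Q(a,b;\alpha,\beta)$ between the field and the residue field, saying that $a$ and $\alpha$ are $G$-codes over $L$ and $Lw$, that $b$ is a tuple from $\O_{A_a}$, and that $(\kappa(A_a),\bar b)\cong(A_\alpha,\beta)$ as $Lw$-algebras with a $G$-action and a distinguished tuple. The algebra $\kappa(A_a)$ is \'etale over $Lw$ of dimension at most $n$. So each predicate of type (4) is a finite disjunction of formulas
\[
\exists\alpha,\beta\ \bigl(Q(a,b;\alpha,\beta)\wedge A_\alpha\models\psi(\beta)\bigr).
\]
Thus every $\Lval$-formula is equivalent to one whose quantifiers range only over the residue field and the value group.

\begin{thebibliography}{JKV26}

\bibitem[Ans25]{Ans25} S.~Anscombe, \emph{On Lambda functions in henselian and separably tame valued fields}, arXiv:2505.07518.

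\bibitem[AB26]{AB26} S.~Anscombe and B.~Boissonneau, \emph{Elimination results for tame fields with finite residue fields}, arXiv:2604.26129.

\bibitem[AK65]{AK65} J.~Ax and S.~Kochen, \emph{Diophantine problems over local fields I}, Amer. J. Math. 87 (1965).

\bibitem[Duc13]{Duc13} A.~Ducros, \emph{Toute forme mod\'er\'ement ramifi\'ee d'un polydisque ouvert est triviale}, Math. Z. 273 (2013).

\bibitem[DL26]{DL26} A.~Ducros and F.~Loeser, \emph{Nash structure of curves over a valued field and tame henselian rationality}, arXiv:2608.00659.

\bibitem[Edi92]{Edi92} B.~Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. 81 (1992).

\bibitem[Ers65]{Ers65} Yu.~L.~Ershov, \emph{On the elementary theory of maximal normed fields}, Dokl. Akad. Nauk SSSR 165 (1965).

\bibitem[FJ08]{FJ08} M.~Fried and M.~Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem[JK25]{JK25} F.~Jahnke and K.~Kartas, \emph{Beyond the Fontaine--Wintenberger theorem}, J. Amer. Math. Soc. 38 (2025).

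\bibitem[JKV26]{JKV26} F.~Jahnke, M.~Ketelsen and F.~Vermeulen, \emph{AKE principles in roughly deeply ramified henselian valued fields}, arXiv:2609.15376.

\bibitem[JS26]{JS26} F.~Jahnke and J.~van der Schaaf, \emph{AKE principles for deeply ramified fields}, arXiv:2603.29528.

\bibitem[Ket26]{Ket26} M.~Ketelsen, with an appendix by P.~Dittmann, \emph{Composition Ax-Kochen/Ershov principles and tame fields of mixed characteristic}, arXiv:2601.05790.

\bibitem[Kuh10]{Kuh10} F.-V.~Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[Kuh16]{Kuh16} F.-V.~Kuhlmann, \emph{The algebra and model theory of tame valued fields}, J. reine angew. Math. 719 (2016).

\bibitem[Kuh25]{Kuh25} F.-V.~Kuhlmann, \emph{Model theory of tame valued fields and beyond: recent developments and open questions}, arXiv:2512.06386.

\bibitem[KP16]{KP16} F.-V.~Kuhlmann and K.~Pal, \emph{The model theory of separably tame valued fields}, J. Algebra 447 (2016).

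\bibitem[Lis21]{Lis21} V.~Lisinski, \emph{Decidability of positive characteristic tame Hahn fields in $\mathcal L_t$}, arXiv:2108.04132.

\bibitem[RSS25]{RSS25} S.~Rideau-Kikuchi, T.~Scanlon and P.~Simon, \emph{The tilting equivalence as a bi-interpretation}, arXiv:2505.01321.

\end{thebibliography}
\end{document}
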